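\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=31mm,top=25mm,bottom=25mm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[Prescribing partial sums with a small bias]{Prescribing the partial sums of a random multiplicative function with a small bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N37. Secondary: 11K65, 60F15.}
\keywords{Random multiplicative functions; predictable bias; square-root cancellation}

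\begin{abstract}
Let $f$ be a multiplicative function supported on the squarefree integers whose values at the primes are random signs, not necessarily independent, and let $M_f(x)=\sum_{n\leq x}f(n)$. Suppose that the conditional mean of $f(p)$ given the earlier signs has size $p^{-\alpha}$, where $1/15\leq\alpha<1/2$. We prove that such a bias can make $M_f(n)$ follow a prescribed path to within $n^{\alpha+\epsilon}$ for almost all $n$. The path has only to obey a mean value estimate which every such $f$ obeys, and the exponent $\alpha$ is optimal. In particular there is a non-pretentious $f$ with $|M_f(n)|\leq n^{1/15+\epsilon}$ for almost all $n$. On the Riemann Hypothesis, $1/15$ can be replaced by $0$. We also find the small deviation exponent of Wintner's function, and the almost sure growth exponent of $M_f$ for arbitrary independent signs.
\end{abstract}
\maketitle

\section{Introduction.}

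A multiplicative function $f$ is said to \emph{resemble} the M\"obius function $\mu$ if it vanishes off the squarefree integers and $f(p)=\pm1$ at every prime $p$. When the signs $f(p)$ are random variables we call $f$ a \emph{random multiplicative function}. We do not assume that the signs are independent. The \emph{bias} of $f$ at $p$ is
\[
a(p):=\EE\big(f(p)\mid f(q),\ q<p\big).
\]
For $0<\alpha<1/2$, let $\BB_\alpha$ be the class of random multiplicative functions such that
\[
\sum_{p\leq x}\EE\, a(p)^2\ll x^{1-2\alpha}.
\]
It contains every $f$ with $|a(p)|\leq p^{-\alpha}$. The function with independent fair signs is denoted by $w$. For any sequence $c$ we put $M_c(x):=\sum_{n\leq x}c(n)$. A property holds for \emph{almost all} $n$ if it fails for only $O(x/\log x)$ integers $n\leq x$.

Wintner \cite{wintner} introduced $w$ as a model for $\mu$ and proved that $M_w$ has growth exponent $1/2$ \textit{a.s.} The largest fluctuations are now known to have size $\sqrt{x}(\log\log x)^{1/4+o(1)}$, by the lower bound of Harper \cite{harper} and the recent upper bounds of Durkan and Pearce-Crump \cite{durkan} and Verreault \cite{verreault}. Aymone and Sidoravicius \cite{AS} asked how the exponent responds to a bias. For independent signs with $\EE f_\alpha(p)=-p^{-\alpha}$ they showed that $M_{f_\alpha}(x)\ll x^{1-\alpha+\epsilon}$ \textit{a.s.}, and that the Riemann Hypothesis (RH) is equivalent to the exponent being $1/2$ for every $\alpha$.

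Much less is known about how small the partial sums can be. Aymone \cite{aymone} asked for which $\beta$ there is a function resembling $\mu$ with $M_f(x)=o(x^\beta)$. His examples are modified real characters restricted to the squarefree integers. They give $\beta=2/5+\epsilon$ on RH, and Liu \cite{liu} lowered the conditional exponent to $1/3+\epsilon$. Such examples cannot go below $1/4$, and it has been conjectured that no function resembling $\mu$ does; see \cite{aymone2,KMPT}. In general the sums are known to be unbounded \cite{KMPT}. In a similar spirit, Jung and Lemke Oliver \cite[Question 1]{JLO} asked whether a completely multiplicative function with a power saving beyond $\sqrt x$ must pretend to be a twisted character $\chi(n)n^{it}$.

We show that, for almost all $n$, neither $1/2$ nor $1/4$ is a barrier and no character is needed. In fact the partial sums can be prescribed, and we find exactly how much bias this takes. Call a sequence $c:\NN\to[-1,1]$ \emph{$\alpha$-admissible} if for each $\epsilon>0$, uniformly for $N,U\geq1$,
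\begin{equation}\label{adm}
\int_{-U}^{U}\bigg|\sum_{n\leq N}\frac{c(n)}{n^{1/2+it}}\bigg|^2dt\ll_\epsilon N^{\epsilon}\big(U+N^{1-2\alpha}\big).
\end{equation}
The zero sequence and almost every sequence of independent fair signs are $\alpha$-admissible for all $\alpha<1/2$. On RH, so is $\mu$. Our main result is the following.

\begin{theorem}\label{main}
Let $1/15\leq\alpha<1/2$, let $0<\epsilon<\alpha$, and let $c$ be $\alpha$-admissible. Then there exists $f\in\BB_{\alpha-\epsilon}$ such that, a.s.,
\[
|M_f(n)-M_c(n)|\leq n^{\alpha+\epsilon}\quad\text{for almost all }n.
\]
On the density hypothesis for $\zeta$, and in particular on RH, this holds for all $0<\alpha<1/2$.
\end{theorem}

The number $1/15$ enters only through the distribution of primes in almost all short intervals. Taking one realization of $f$ gives a deterministic statement.

\begin{corollary}\label{cor}
For each $\epsilon>0$ there is a function $f$ resembling $\mu$ such that
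\[
|M_f(n)|\leq n^{1/15+\epsilon}\quad\text{for almost all }n,
\]
and such that $\sum_p f(p)\chi(p)p^{-1-it}$ converges for every Dirichlet character $\chi$ and every $t\in\RR$. For almost every path $(S_n)$ of the simple random walk, the same is true with $M_f(n)-S_n$ in place of $M_f(n)$. On the density hypothesis, $1/15$ can be replaced by $0$.
\end{corollary}

These statements allow an exceptional set of $n$. They therefore do not decide the conjecture and the question recalled above, which concern all $x$.

The next theorem shows that \eqref{adm} is the natural hypothesis, and that the exponent in Theorem \ref{main} cannot be improved for any $c$.

\begin{theorem}\label{sharp}
Let $0<\alpha<1/2$ and $f\in\BB_\alpha$.

\noindent a) Almost surely, $f$ is $\alpha$-admissible and $M_f(x)\ll x^{1-\alpha+\epsilon}$ for every $\epsilon>0$.

\noindent b) For each real sequence $c$ and each $0<\beta<\alpha$, the integers $n$ with $|M_f(n)-M_c(n)|>n^\beta$ form a set of positive lower density, a.s.
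\end{theorem}

So a bias of size $p^{-\alpha}$ can move Wintner's exponent by at most $1/2-\alpha$ in either direction. Theorem \ref{main} reaches the lower end. Independent signs of mean $p^{-\alpha}$ reach the upper end, by Theorem \ref{indep} below. Comparing the law of $f$ with that of $w$, we also obtain the small deviation exponent of the unbiased function.

\begin{theorem}\label{small}
Let $1/15<\beta<1/2$. The probability that $|M_w(n)|\leq n^\beta$ for all but at most $x/\sqrt{\log x}$ integers $n\leq x$ is $\exp(-x^{1-2\beta+o(1)})$.
\end{theorem}

Dependence between the signs is essential in Theorem \ref{main}. For independent signs, the setting of \cite{AS}, there is a simple formula which holds for every bias. Put $\sigma(c):=\inf\{\sigma>0:M_c(x)\ll x^\sigma\}$.

\begin{theorem}\label{indep}
Let the signs $f(p)$ be independent, with arbitrary means. Let $\sigma_1:=\sigma(\EE f)$ and $\sigma_2:=\inf\{\sigma>0:\sum_p p^{-2\sigma}\VV f(p)<\infty\}$. Then $\sigma(f)=\max\{\sigma_1,\sigma_2\}$ a.s.
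\end{theorem}

Since $\sigma_2\leq1/2$, Wintner's bound holds \textit{a.s.} exactly when it holds for $\EE M_f(x)$. This describes the range of biases asked for in \cite{AS}.

To prove Theorem \ref{main} we choose the signs in blocks $(y,y^{1+\gamma}]$. Inside a block, $M_f$ is an affine function of the new signs. The prime sums which would give $M_f=M_c$ can therefore be found by one Dirichlet inversion, and we imitate them on short intervals. The difficulty is that every correction reappears at all of its multiples and must be corrected again, so the bias might grow out of control. Section \ref{strips} shows that this feedback costs only a factor $y^{o(1)}$ per block, however the bias depends on the past.

Several ingredients are borrowed. The factorization of the Euler product into a bias part and a fluctuating part is that of \cite[Lemma 2.1]{AS}, and Lemma \ref{theta} is a variant of the Carlson-type bounds of \cite[Section 3]{AS}. Realizing a prescribed prime sum by local choices is a familiar device for Beurling primes \cite{DMV} and for Helson zeta functions \cite{seip}. Our intervals are selected by a Calder\'on--Zygmund stopping rule, and Theorems \ref{sharp} b) and \ref{small} use the standard relative entropy inequality.

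Section \ref{prelim} collects the tools and Section \ref{strips} contains the estimates for Euler products. The theorems are proved in Section \ref{proofs}, and Section \ref{remarks} discusses what remains open. Two lemmas on short sums are left to the Appendix.

\section{Preliminaries.}\label{prelim}

\noindent\textit{Tools from Probability Theory.} We write $\VV$ for the variance. If $X$ is a sum of complex martingale differences bounded by constants $b_i$, then the Azuma--Hoeffding inequality gives
\begin{equation}\label{azuma}
\PP(|X|>\lambda)\leq4\exp\Big(-\lambda^2\Big/4\sum b_i^2\Big).
\end{equation}
Suppose next that $n$ signs are chosen uniformly among the sign vectors with sum $k$, and let $X$ be the sum of $r$ specified signs. Then, by \cite[Theorems 2 and 4]{hoeffding},
\begin{equation}\label{urn}
\EE X=rk/n,\qquad \VV X\leq r,\qquad \PP(|X-\EE X|>\lambda)\leq2e^{-\lambda^2/2r}.
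\end{equation}

\begin{lemma}\label{entropy}
Let $f$ be a random multiplicative function and let $\mathcal E$ be a property of the signs at the primes $p\leq x$. Then
\[
\PP(f\in\mathcal E)\log\frac1{\PP(w\in\mathcal E)}\leq\log2+\sum_{p\leq x}\EE\,a(p)^2.
\]
\end{lemma}
\begin{proof}
By the chain rule, the relative entropy of $(f(p))_{p\leq x}$ with respect to $(w(p))_{p\leq x}$ is $\sum_{p\leq x}\EE\,\phi(a(p))$, where $\phi(a)=\frac{1+a}2\log(1+a)+\frac{1-a}2\log(1-a)\leq a^2$. Relative entropy does not increase when both vectors are replaced by the indicator of $\mathcal E$. The relative entropy of the indicators is at least $\PP(f\in\mathcal E)\log(1/\PP(w\in\mathcal E))-\log2$.
\end{proof}

\noindent\textit{Tools from Analysis.} For a sequence $c$ put $D_c(N,t):=\sum_{n\leq N}c(n)n^{-1/2-it}$. We use the mean value theorem of Montgomery and Vaughan \cite{MV} for Dirichlet polynomials:
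\begin{equation}\label{mvt}
\int_{-U}^U\Big|\sum_n b_nn^{-it}\Big|^2dt\ll\sum_n|b_n|^2(U+n).
\end{equation}
It shows that \eqref{adm} is automatic when $U\geq N$. Hence $c$ is admissible for every $\alpha<1/2$ if $D_c(N,t)\ll N^\epsilon$ for $|t|\leq N$. For independent fair signs this bound holds \textit{a.s.}, by \eqref{azuma} at the points $t\in N^{-1}\ZZ$ and the Borel--Cantelli Lemma. For $\mu$ it is a classical consequence of RH \cite[Chapter 14]{tit}.

Since $\frac1{2\pi}\int_\RR e^{itu}(\frac14+t^2)^{-1}dt=e^{-|u|/2}$, we have $M_c(N)=\frac{\sqrt N}{2\pi}\int_\RR D_c(N,t)N^{it}(\frac14+t^2)^{-1}dt$. Therefore
\begin{equation}\label{point}
|M_c(N)|^2\ll N\int_\RR\frac{|D_c(N,t)|^2}{1+t^2}\,dt.
\end{equation}

For $N\in\NN$, consider the even trapezoidal function which equals $1$ on $[-\log N,\log N]$ and vanishes outside $[-\log(N+1),\log(N+1)]$. Its Fourier transform gives a kernel $\kappa_N$ with
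\begin{equation}\label{kernel}
\int_\RR\kappa_N(v)n^{-iv}dv=\ind_{n\leq N}\quad(n\in\NN),\qquad
\kappa_N(v)\ll\min\Big\{\log2N,\frac1{|v|},\frac N{v^2}\Big\}.
\end{equation}

\noindent\textit{Tools from Number Theory.} An integer is $y$-smooth if it has no prime factor larger than $y$. For an interval $I$, we write $|I|$ for its length and $\pi(I)$ for the number of primes in it. For a sequence $\rho$ we put $\rho(I):=\sum_{n\in I}\rho(n)$.

\begin{proposition}\label{primes}
Let $2/15<\eta<1$. There is $c_0>0$ with the following property. If $x^\eta\leq H\leq x$, then any family of disjoint intervals $I\subset(x,2x]$ with $|I|=H$ and $\pi(I)<H/(2\log x)$ has total length $\ll x^{1-c_0}$. On the density hypothesis this holds for all $0<\eta<1$.
\end{proposition}
\begin{proof}
Fix $\vartheta\in(2/15,\eta)$, and let $\psi$ be Chebyshev's function. There is $c_0>0$ such that the set
\[
Z:=\{u\in[x,2x]:\psi(u+u^\vartheta)-\psi(u)\leq\tfrac34u^\vartheta\}
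\]
has measure $\ll x^{1-c_0}$. This is \cite[Theorem 1.2]{GT} combined with the zero density estimate of Guth and Maynard \cite{GM}; see the remarks after that theorem. On the density hypothesis the same holds for every $\vartheta>0$ \cite[Section 3]{GT}.

Let $I$ belong to the family. Higher prime powers contribute $o(H)$ to the increment of $\psi$ over $I$, so
\[
\int_I\frac{\psi(u+u^\vartheta)-\psi(u)}{u^\vartheta}\,du\leq(1+o(1))\pi(I)\log x+o(H)+O(x^\vartheta\log x)\leq\big(\tfrac12+o(1)\big)H.
\]
Thus $Z$ covers at least a quarter of $I$ when $x$ is large.
\end{proof}

\section{Bounding biased Euler products in vertical strips.}\label{strips}

In this section $f$ is an arbitrary random multiplicative function. For an integer $y$, let $f_y$ be the restriction of $f$ to the $y$-smooth integers, and put
\[
F_y(z):=\prod_{p\leq y}\Big(1+\frac{f(p)}{p^z}\Big),\qquad
A_y(z):=\prod_{p\leq y}\Big(1+\frac{a(p)}{p^z}\Big)=:\sum_d\frac{a_y(d)}{d^z},\qquad
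\theta_y:=\frac{F_y}{A_y}.
\]
These functions and their reciprocals are absolutely convergent Dirichlet series for $\operatorname{Re}z>0$. Define
\[
\ell_y(t):=\exp\big((\log(y+|t|))^{2/3}\big).
\]
Since $u\mapsto u^{2/3}$ is subadditive, we have
\begin{equation}\label{ell}
\ell_y(t+v)\leq\ell_y(t)\ell_y(v),\qquad \ell_y(2^kt)\leq e^{k^{2/3}}\ell_y(t)\quad(k\geq0).
\end{equation}

\begin{lemma}\label{theta}
Almost surely, for all large $y$, all $1/2\leq\sigma\leq1$ and all $t\in\RR$, we have $|\theta_y(\sigma+it)|^{\pm1}\leq\ell_y(t)$.
\end{lemma}
\begin{proof}
Let $X_y(z):=\sum_{p\leq y}(f(p)-a(p))p^{-z}$. In the strip $1/2\leq\operatorname{Re}z\leq1$ this is a sum of martingale differences bounded by $2p^{-1/2}$. Since $\sum_{p\leq y}1/p\ll\log\log y$, inequality \eqref{azuma} gives, for large $y$,
\[
\PP\big(|X_y(\sigma+it)|>\tfrac12\log\ell_y(t)\big)\leq(y+|t|)^{-10}.
\]
Summing over the points of the strip with $\sigma-\frac12\in y^{-1}\ZZ$ and $t\in y^{-1}\ZZ$, we get $O(y^{-7})$. By the Borel--Cantelli Lemma, \textit{a.s.} none of these events occurs for large $y$. Throughout the strip we have $X_y'(z)\ll\sqrt y$ and $\log\theta_y(z)=X_y(z)+O(\log\log y)$, and the lemma follows.
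\end{proof}

From now on $\LL$ denotes a quantity $\exp(O((\log y)^{2/3}))$, which may change from line to line. Its implied constant may depend on the number $S$ below, but not on $\tau$.

\begin{proposition}\label{key}
Fix an outcome and a large $y$ for which the bound of Lemma \ref{theta} holds. Suppose that $0<\tau<1$ and $\sum_{p\leq y}a(p)^2p^{-\tau}\leq S$, and put $\sigma:=(1+\tau)/2$. Then:

\noindent i) $|F_y(\sigma+it)|^{-1}\leq\LL\,\ell_y(t)$ for all $t\in\RR$;

\noindent ii) $\int_{-U}^U|D_{f_y}(N,t)|^2dt\leq\LL\,\ell_y(U)^2(U+N^\tau)$ for $1\leq N\leq y^2$ and $U\geq1$;

\noindent iii) $|M_f(y)|\leq\LL\,y^\sigma$.
\end{proposition}
\begin{proof}
\textit{Proof of i).} By the Cauchy--Schwarz inequality,
\[
\log A_y(\sigma+it)\ll\sum_{p\leq y}\frac{|a(p)|}{p^{\sigma}}\leq\Big(S\sum_{p\leq y}\frac1p\Big)^{1/2}.
\]
Now use $F_y=A_y\theta_y$ and Lemma \ref{theta}.

\textit{Proof of ii).} We may assume that $N\in\NN$. Let $A^*(z):=\sum_{d\leq N}a_y(d)d^{-z}$. The Dirichlet series $A^*\theta_y$ and $F_y$ have the same coefficients up to $N$. Hence \eqref{kernel} gives
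\[
D_{f_y}(N,t)=\int_\RR\kappa_N(v)\,(A^*\theta_y)\big(\tfrac12+it+iv\big)\,dv.
\]
We bound $\theta_y$ pointwise and $A^*$ in mean square, so the dependence between them plays no role. We have $\sum_d a_y(d)^2d^{-\tau}\leq e^S$. By \eqref{mvt}, uniformly in $v$,
\[
\int_{-U}^U\big|A^*\big(\tfrac12+it+iv\big)\big|^2dt\ll\sum_{d\leq N}a_y(d)^2\Big(\frac Ud+1\Big)\leq e^S(U+N^\tau).
\]
For $|t|\leq U$ we have $|\theta_y(\frac12+it+iv)|\leq\ell_y(U)\ell_y(v)$. Splitting the integral at $|v|=y^4$ shows that $\int_\RR|\kappa_N(v)|\ell_y(v)dv\leq\LL$. Minkowski's inequality now gives ii).

\textit{Proof of iii).} Take $N=y$ in \eqref{point}, and apply ii) and \eqref{ell} with $U=2^k$, $k\geq0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{(Theorem \ref{main} and Corollary \ref{cor})}

\noindent\textit{Choice of parameters.} Fix $0<\delta<\min\{\epsilon/5,1-2\alpha\}$. Let $c_0$ be given by Proposition \ref{primes} with $\eta=2\alpha+\delta$, and put $\gamma:=\frac12\min\{c_0,\delta\}$. Choose powers of two $y_1<y_2<\cdots$, with $y_1$ large in terms of $\alpha,\delta,\gamma$, such that
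\[
y_j^{1+\gamma/2}\leq y_{j+1}\leq y_j^{1+\gamma}.
\]
Set
\[
\tau_j:=1-2\alpha+\delta\Big(2-\frac1j\Big),\qquad \tau_j':=\frac{\tau_j+\tau_{j+1}}2.
\]
All these numbers lie in $[1-2\alpha+\delta,\,1-2\alpha+2\delta]\subset(0,1)$. Since $j\ll\log\log y_j$,
\begin{equation}\label{gap}
\tau_j'-\tau_j=\tau_{j+1}-\tau_j'\gg(\log\log y_j)^{-2}.
\end{equation}

\noindent\textit{The construction.} At the primes $p\leq y_1$ take independent fair signs. At stage $j\geq1$ write $y=y_j$ and $y'=y_{j+1}$, and suppose that the signs at the primes $p\leq y$ have been chosen. Put $L:=\lfloor y/\log y\rfloor$ and
\begin{equation}\label{rdef}
r(n):=\big(c(n)-f_y(n)\big)\ind_{y<n\leq y'}+\frac{M_c(y)-M_f(y)}L\,\ind_{y<n\leq y+L},\qquad \rho:=f_y^{-1}\ast r.
\end{equation}
Here $\ast$ is Dirichlet convolution and $f_y^{-1}$ is the Dirichlet inverse of $f_y$. The sequence $\rho$ vanishes on $[1,y]$ and is determined by the signs already chosen. For $y\leq u\leq y'$ let
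\[
E(u):=\sum_{y<p\leq u}f(p)-M_\rho(u).
\]
An integer $n\leq y'$ has at most one prime factor exceeding $y$. Hence, whatever the new signs are, for $y<n\leq y'$ we have
\[
M_f(n)=M_{f_y}(n)+\sum_{m<n/y}f_y(m)\sum_{y<p\leq n/m}f(p)=M_{f_y}(n)+M_r(n)+\sum_{m<n/y}f_y(m)E(n/m).
\]
If $n\geq y+L$, then $M_{f_y}(n)+M_r(n)=M_c(n)$. Therefore
\begin{equation}\label{identity}
M_f(n)-M_c(n)=\sum_{m<n/y}f_y(m)E(n/m)\qquad(y+L\leq n\leq y').
\end{equation}

We choose the new signs so as to make $E$ small. Let $T$ be the largest power of two not exceeding $y^{1-2\alpha-\delta}$. In what follows $x$ runs through the powers of two in $[y,y')$, and $H:=x/T$. Thus
\begin{equation}\label{Hsize}
x^{2\alpha+\delta}\leq H\leq y^{2\alpha+2\delta}.
\end{equation}
The $T$ intervals $(x+kH,x+(k+1)H]$, $0\leq k<T$, are called \emph{basic}. We say that stage $j$ is \emph{active} if for every $x$
\begin{equation}\label{active}
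\sum_{I\subset(x,2x]\text{ basic}}\rho(I)^2\leq Hx^{\tau_j'}.
\end{equation}
If the stage is not active, we take independent fair signs at all primes in $(y,y']$.

Suppose that the stage is active. If $J$ runs through disjoint subintervals of $(x,2x]$, each a union of basic intervals, then \eqref{active} and the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
\sum_J\frac{\rho(J)^2}{|J|}\leq x^{\tau_j'}.
\end{equation}
Call such an interval $J$ \emph{good} if
\[
\pi(J)\geq\frac{|J|}{4\log x}\qquad\text{and}\qquad|\rho(J)|\leq\frac{|J|}{8\log x}.
\]
The interval $(x,2x]$ is good, by the Prime Number Theorem and \eqref{energy}. Starting from it, bisect an interval whenever it is longer than $H$ and both of its halves are good. When this stops, $(x,2x]$ is partitioned into at most $T$ good intervals, which we call \emph{cells}.

Go through the cells of $(y,y']$ from left to right. To each cell $J$ attach the integer $k_J\equiv\pi(J)\pmod2$ for which the sum of $k_{J'}-\rho(J')$, over the cells $J'$ up to and including $J$, lies in $[-1,1)$. Then $|k_J-\rho(J)|\leq2$. Since $J$ is good and $y$ is large, $|k_J|\leq\pi(J)$. Now choose the signs at the primes of $J$ uniformly among the sign vectors with sum $k_J$, independently for different cells. In this way
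\begin{equation}\label{ends}
|E(u)|\leq1\quad\text{whenever $u$ is an endpoint of a cell.}
\end{equation}
This completes the definition of $f$.

\begin{claim}\label{bias}
We have $f\in\BB_{\alpha-\epsilon}$. Moreover, there is an a.s. finite random variable $S$ such that $\sum_{p\leq y_j}a(p)^2p^{-\tau_j}\leq S$ for all $j$.
\end{claim}
\begin{proof}[Proof of the claim]
The bias vanishes for $p\leq y_1$ and in inactive stages. In an active stage, condition on the signs up to $y$ and let $p$ lie in the cell $J$. If $J$ contains $i$ primes $q\geq p$, then by symmetry $a(p)$ is the average of these $i$ signs; their sum is determined by $k_J$ and the earlier signs. By \eqref{urn}, the conditional mean of $a(p)^2$ is at most $k_J^2/\pi(J)^2+1/i$. So the conditional mean of $\sum_{p\in J}a(p)^2$ is at most
\[
\frac{k_J^2}{\pi(J)}+1+\log x\ll\Big(\frac{\rho(J)^2}{|J|}+1\Big)\log x.
\]
We sum over the cells, using \eqref{energy} and $T\leq x^{\tau_j'}$, and obtain
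\[
\sum_{x<p\leq2x}\EE\,a(p)^2\ll x^{\tau_j'}\log x.
\]
Since $\tau_j'\leq1-2\alpha+2\delta$, this proves that $f\in\BB_{\alpha-\epsilon}$. Next let
\[
S:=\sum_{j\geq1}\ \sum_{y_j<p\leq y_{j+1}}a(p)^2p^{-\tau_{j+1}}.
\]
Then $\EE S\ll\sum_j y_j^{\tau_j'-\tau_{j+1}}\log^2y_j$, which is finite by \eqref{gap}. The second assertion follows because $\tau_j$ increases with $j$.
\end{proof}

\begin{claim}\label{stable}
Almost surely, for all large $j$, every $x$ and every integer $0\leq i\leq H$,
\begin{equation}\label{offsets}
\sum_{0\leq k<T}\big|M_\rho(x+kH+i)-M_\rho(x+kH)\big|^2\leq Hx^{\tau_j'}.
\end{equation}
In particular, taking $i=H$, all but finitely many stages are active.
\end{claim}
\begin{proof}[Proof of the claim]
By Claim \ref{bias} and Lemma \ref{theta}, \textit{a.s.} Proposition \ref{key} applies for all large $j$, with $y=y_j$, $\tau=\tau_j$, $\sigma=(1+\tau)/2$ and the same $S$. Implied constants may now depend on $S$ and $c$. We first show that for $U\geq1$
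\begin{equation}\label{rmean}
\int_{-U}^U\Big|\sum_n\frac{r(n)}{n^{\sigma+it}}\Big|^2dt\leq\LL\,\ell_y(U)^2\Big(1+\frac UT\Big).
\end{equation}

Let $y\leq N\leq y'$, and let $g$ be either $f_y$ or $c$. Recall that $\tau\geq1-2\alpha+\delta$ and $T\leq y^{1-2\alpha}$. Proposition \ref{key} ii) in the first case, and \eqref{adm} with $\epsilon=\delta$ in the second, give
\[
N^{-\tau}\int_{-U}^U|D_g(N,t)|^2dt\leq\LL\,\ell_y(U)^2\Big(1+\frac UT\Big).
\]
Also,
\[
\sum_{y<n\leq y'}\frac{g(n)}{n^{\sigma+it}}=\Big[N^{-\tau/2}D_g(N,t)\Big]_{N=y}^{N=y'}+\frac\tau2\int_y^{y'}N^{-\tau/2}D_g(N,t)\frac{dN}N.
\]
By Minkowski's inequality, the first term of $r$ in \eqref{rdef} satisfies \eqref{rmean}.

For the second term, \eqref{point} and \eqref{adm} give $M_c(y)\ll y^\sigma$, and Proposition \ref{key} iii) gives $|M_f(y)|\leq\LL y^\sigma$. So this term is bounded by $\LL y^{\sigma-1}$ and supported on $(y,2y]$. By \eqref{mvt} it contributes at most $\LL(1+U/y)$. This proves \eqref{rmean}.

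The Dirichlet series of $\rho$ is $R(z)=F_y(z)^{-1}\sum_nr(n)n^{-z}$. By Proposition \ref{key} i),
\[
\int_{-U}^U|R(\sigma+it)|^2dt\leq\LL\,\ell_y(U)^4\Big(1+\frac UT\Big).
\]
Let $1\leq h\leq H$ be an integer. We insert this bound in Lemma \ref{plancherel}, taking $U=2^kx/h$ for $k\geq0$ and using \eqref{ell}. The result is
\[
\sum_{x\leq n<4x}|M_\rho(n+h)-M_\rho(n)|^2\leq\LL\,x^{2+\tau}\Big(\frac{h^2}{x^2}+\frac h{xT}\Big)\leq\LL\,x^\tau Hh.
\]
By Lemma \ref{grid}, the left side of \eqref{offsets} is at most $\LL Hx^{\tau_j}$. Finally $\LL\leq y^{\tau_j'-\tau_j}$ for large $j$, by \eqref{gap}.
\end{proof}

\begin{claim}\label{error}
Let $B:=y^{\alpha+4\delta}$. Almost surely, for all large $j$ and every $x$, the number of integers $n\in(x,2x]$ with $|E(n)|>3B$ is $\ll xy^{-2\gamma}$.
\end{claim}
\begin{proof}[Proof of the claim]
We may assume \eqref{offsets}, so the stage is active.

\textit{Long cells.} A cell longer than $H$ has a half $J$ which is not good. Choose one such half in each long cell. If $|\rho(J)|>|J|/(8\log x)$, then $|J|\leq64(\log x)^2\rho(J)^2/|J|$. By \eqref{energy}, these halves have total length $\ll x^{\tau_j'}\log^2x\ll x^{1-\delta}$.

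If instead $\pi(J)<|J|/(4\log x)$, then at least half of the basic intervals in $J$ contain fewer than $H/(2\log x)$ primes. By \eqref{Hsize} and Proposition \ref{primes}, these halves have total length $\ll x^{1-c_0}$. Altogether the long cells contain $\ll xy^{-2\gamma}$ integers.

\textit{Basic cells.} Let $n$ lie in a cell $J=(b,b+H]$. By \eqref{offsets} and \eqref{Hsize}, the number of such $n$ for which $|\rho(J)|>B$ or $|M_\rho(n)-M_\rho(b)|>B$ is at most
\[
\frac{2H^2x^{\tau_j'}}{B^2}\leq\frac{2y^{4\alpha+4\delta}\cdot x\,y^{-2\alpha+2\delta}}{y^{2\alpha+8\delta}}=2xy^{-2\delta}.
\]
We discard these $n$. Given the signs up to $y$, \eqref{urn} shows that
\[
\Big|\sum_{b<p\leq n}f(p)\Big|\leq|k_J|+\sqrt H\log y
\]
fails with probability at most $2\exp(-\frac12\log^2y)$. There are at most $y^2$ values of $n$. So, \textit{a.s.}, this inequality holds in all basic cells once $j$ is large. For the remaining $n$, \eqref{ends} then gives
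\[
|E(n)|\leq1+(B+2)+\sqrt H\log y+B\leq3B.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $j$ be large and $y<X\leq y'$. For a fixed $m\leq y^\gamma$, Claim \ref{error} shows that $|E(n/m)|>3B$ for $\ll m\cdot(X/m)y^{-2\gamma}$ integers $n\in(my,X]$. Summing over $m$ gives $O(Xy^{-\gamma})$ integers. For every other $n\in[y+L,X]$, identity \eqref{identity} yields
\[
|M_f(n)-M_c(n)|\leq3By^\gamma\leq n^{\alpha+5\delta}\leq n^{\alpha+\epsilon}.
\]
So the inequality of the theorem fails for $\ll L+Xy^{-\gamma}\ll X/\log X$ integers in $(y_j,X]$. The earlier blocks contribute $\ll\sum_{i\leq j}y_i/\log y_i\ll X/\log X$ failures. Together with Claim \ref{bias}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $\alpha=1/15$, or with a small $\alpha$ on the density hypothesis. Take for $c$ either $0$ or the sequence of steps of the walk. Since $f\in\BB_{\alpha'}$ for some $\alpha'>0$, there is $\sigma\in(1/2,1)$ with $\sum_p|a(p)|p^{-\sigma}<\infty$ \textit{a.s.} For each $\chi$, the series $\sum_p(f(p)-a(p))\chi(p)p^{-\sigma}$ is a martingale bounded in $L^2$, so it converges \textit{a.s.} Hence, \textit{a.s.}, all the Dirichlet series $\sum_pf(p)\chi(p)p^{-z}$ converge for $\operatorname{Re}z>\sigma$. Almost every realization of $f$ has the required properties.
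\end{proof}

\subsection{(Theorems \ref{sharp} and \ref{small})}

\begin{lemma}\label{ball}
Let $0<\beta<1/2$ and let $c$ be a real sequence. For $x\in\NN$, let $\mathcal E_x$ be the property that $|M_f(n)-M_c(n)|\leq2x^\beta$ for all but at most $\beta x/24$ integers $n\in(x,2x]$. Then, for large $x$,
\[
\PP(w\in\mathcal E_x)\leq\exp\big(-x^{1-2\beta}/\log^3x\big).
\]
\end{lemma}
\begin{proof}
Let $h:=\lceil x^{2\beta}\log^2x\rceil$ and $K:=\lfloor x/h\rfloor-1$. For $1\leq i\leq h$ consider the points $n_k=x+i+kh$, $0\leq k\leq K$. The $K$ intervals $(n_{k-1},n_k]$ together contain $(1+o(1))Kh/\log x$ primes. By the Brun--Titchmarsh inequality, each contains at most $h/(\beta\log x)$. So at least $\beta K/3$ of them contain $h/(2\log x)$ primes or more. Call these intervals \emph{rich}.

If $w\in\mathcal E_x$, then for some $i$ at most $\beta x/(24h)\leq\beta K/12$ of the points $n_k$ are exceptions. For this $i$, at least $\beta K/6$ rich intervals $I$ satisfy
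\begin{equation}\label{incr}
|w(I)-c(I)|\leq4x^\beta.
\end{equation}
Condition on the signs at the primes $p\leq x$. This fixes $w$ at every composite integer in $(x,2x]$. The events \eqref{incr} are then independent for disjoint intervals, and each has probability $\ll x^\beta(h/\log x)^{-1/2}\leq(\log x)^{-1/2}$ when $I$ is rich. Hence, for some constant $C$ and large $x$,
\[
\PP(w\in\mathcal E_x)\leq h\,2^K\big(C/\sqrt{\log x}\big)^{\beta K/6}\leq e^{-K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For each $\tau\in(1-2\alpha,1)$, the sum $S=\sum_pa(p)^2p^{-\tau}$ has finite mean, so it is finite \textit{a.s.} Apply Proposition \ref{key} ii) with $N=y$ and $U\leq y$, and Proposition \ref{key} iii). Letting $\tau$ decrease to $1-2\alpha$ along a sequence, we get a).

By Lemmas \ref{entropy} and \ref{ball}, $\PP(f\in\mathcal E_x)\ll x^{2\beta-2\alpha}\log^3x$. So, \textit{a.s.}, $f\notin\mathcal E_x$ for all large powers of two $x$. Since $2x^\beta\geq n^\beta$ on $(x,2x]$, this gives b).
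\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\mathcal E$ be the property in the statement. For large $x$ it implies $\mathcal E_{\lfloor x/2\rfloor}$ with $c=0$, so the upper bound follows from Lemma \ref{ball}.

For the lower bound, let $\epsilon>0$ be small and apply Theorem \ref{main} with $c=0$ and $\alpha=\beta-\epsilon$. We obtain $f\in\BB_{\beta-2\epsilon}$ with $\PP(f\in\mathcal E)\to1$ as $x\to\infty$. Lemma \ref{entropy} then gives $\log(1/\PP(w\in\mathcal E))\ll x^{1-2\beta+4\epsilon}$.
\end{proof}

\subsection{(Theorem \ref{indep})}

Let $b(n):=\EE f(n)$. By independence, $b$ is multiplicative.

\begin{claim}\label{moments}
Let $\sigma>\sigma_2$ and $k\in\NN$. If $|M_b(u)|\leq Ku^\sigma$ for all $u\leq x$, then $\EE M_f(x)^{2k}\ll(Kx^\sigma)^{2k}$, with a constant independent of $K$ and $x$.
\end{claim}
\begin{proof}[Proof of the claim]
Put $\xi(d):=\mu(d)^2\prod_{p\mid d}(f(p)-b(p))$. Expanding $f(p)=\xi(p)+b(p)$ gives
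\[
M_f(x)=\sum_{d\leq x}\xi(d)B_d,\qquad B_d:=\sum_{m\leq x/d,\ (m,d)=1}b(m).
\]
Imposing $(m,d)=1$ multiplies the Dirichlet series of $b$ by $\prod_{p\mid d}(1+b(p)p^{-z})^{-1}$. Hence $|B_d|\leq Kx^\sigma\prod_{p\mid d}(p^\sigma-1)^{-1}$. We have $\EE\xi(p)=0$ and $|\EE\xi(p)^i|\leq2^{i-2}\VV f(p)$ for $i\geq2$. Expanding the power, we obtain
\[
\EE M_f(x)^{2k}\leq(Kx^\sigma)^{2k}\prod_p\bigg(1+\sum_{i=2}^{2k}\binom{2k}i\frac{2^{i-2}\VV f(p)}{(p^\sigma-1)^i}\bigg).
\]
The product converges because $\sigma>\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
If $\sigma>\max\{\sigma_1,\sigma_2\}$, then Claim \ref{moments} applies to all $x$ with a fixed $K$. Markov's inequality with a large $k$ and the Borel--Cantelli Lemma give $\sigma(f)\leq\sigma$ \textit{a.s.}

Suppose that $\sigma_2<\sigma<\sigma_1$. Then $|M_b(u)|u^{-\sigma}$ is unbounded, so there are arbitrarily large integers $x$ at which it attains its maximum over $[1,x]$. At these $x$ we have $|\EE M_f(x)|=|M_b(x)|\geq x^\sigma$, and Claim \ref{moments} gives $\EE M_f(x)^2\ll M_b(x)^2$. By the Paley--Zygmund inequality, $\PP(|M_f(x)|\geq x^\sigma/2)\gg1$. Hence $\PP(\sigma(f)\geq\sigma)>0$.

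Changing finitely many signs multiplies the Dirichlet series of $f$ by a series which converges absolutely for $\operatorname{Re}z>0$. So it does not change $\sigma(f)$. By Kolmogorov's zero-one law, $\sigma(f)\geq\sigma$ \textit{a.s.}

Finally suppose that $0<\sigma<\sigma'<\sigma_2$. There are arbitrarily large $x$ with $\sum_{x/2<p\leq x}\VV f(p)\geq x^{2\sigma'}$. Given the signs up to $x/2$, the sum $M_f(x)$ is a constant plus $\sum_{x/2<p\leq x}f(p)$. By the Berry--Esseen inequality, $\PP(|M_f(x)|\leq x^\sigma)\to0$ along these $x$. So again $\sigma(f)\geq\sigma$ \textit{a.s.}
\end{proof}

\section{Concluding Remarks}\label{remarks}

\noindent\textit{Independent signs.} If $f\in\BB_\alpha$ has independent signs, then the last step above gives $\PP(|M_f(n)|\leq n^\beta)\to0$ for every $\beta<1/2$. So no such $f$ can satisfy $|M_f(n)|\leq n^\beta$ for almost all $n$ with positive probability.

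For the functions $f_\alpha$ of \cite{AS}, Theorem \ref{indep} gives $\sigma(f_\alpha)=\max\{1/2,\Theta-\alpha\}$ \textit{a.s.}, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta$. The bound $\Theta\leq7/8$ of the preprint \cite{qrh}, which we have not used elsewhere, then yields Wintner's exponent for all $\alpha\geq3/8$.

\medskip
\noindent\textit{Completely multiplicative functions.} Theorems \ref{main}, \ref{sharp} and \ref{small} and Corollary \ref{cor} also hold for completely multiplicative $f:\NN\to\{-1,1\}$. The only change in the proofs is that the Euler factors of $F_y$ become $(1-f(p)p^{-z})^{-1}$.

\medskip
\noindent\textit{The exceptional set.} We have not been able to remove it. The construction gives no control inside a long gap between primes, and Claim \ref{stable} bounds the required corrections only in mean square. As for the range of $\alpha$, if Proposition \ref{primes} holds for all $\eta>\eta_0$, then the proof gives Theorem \ref{main} for all positive $\alpha\geq\eta_0/2$.

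\appendix
\section{}

For a sequence $\rho$ and integers $0\leq h\leq x$, put $V(h):=\sum_{x\leq n<4x}|M_\rho(n+h)-M_\rho(n)|^2$. The first lemma is standard, and the averaging in its proof is due to Saffari and Vaughan \cite{SV}.

\begin{lemma}\label{plancherel}
Suppose that $R(z)=\sum_n\rho(n)n^{-z}$ converges absolutely for $\operatorname{Re}z>0$. Then for $1/2\leq\sigma\leq1$ and $1\leq h\leq x$,
\[
V(h)\ll x^{1+2\sigma}\int_\RR|R(\sigma+it)|^2\min\Big\{\frac{h^2}{x^2},\frac1{t^2}\Big\}dt.
\]
\end{lemma}
\begin{proof}
Write $M=M_\rho$ and $\Delta_\lambda(u):=M((1+\lambda)u)-M(u)$. We have $V(h)=\int_x^{4x}|M(u+h)-M(u)|^2du$. Compare both $M(u+h)$ and $M(u)$ with $M(u+v)$, and average over $2h\leq v\leq3h$. This gives
\[
V(h)\leq\frac4h\int_x^{5x}\!\int_0^{3h}|M(u+v)-M(u)|^2\,dv\,du\leq60\sup_{0<\lambda\leq3h/x}\int_x^{5x}|\Delta_\lambda(u)|^2du.
\]
For $z=\sigma+it$ and $\lambda\leq3h/x$,
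\[
\int_0^\infty\Delta_\lambda(u)u^{-z-1}du=R(z)\frac{(1+\lambda)^z-1}z\ll|R(z)|\min\Big\{\frac hx,\frac1{|t|}\Big\}.
\]
Plancherel's theorem for the Mellin transform completes the proof.
\end{proof}

\begin{lemma}\label{grid}
Let $x=TH$, where $T\in\NN$ and $H$ is a power of two. Suppose that $V(h)\leq Kh$ for all integers $1\leq h\leq H$. Then for each integer $0\leq i\leq H$,
\[
\sum_{0\leq k<T}|M_\rho(x+kH+i)-M_\rho(x+kH)|^2\ll K\log^2(2H).
\]
\end{lemma}
\begin{proof}
Let $m_h(b):=h^{-1}\sum_{0\leq l<h}M_\rho(b+l)$, so that $m_1=M_\rho$. Let $b$ run through any set of integers in $[x,2x]$ which are at least $H$ apart. For $1\leq h\leq H$ and $0\leq v\leq H$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{avg}
\sum_b|m_h(b+v)-m_h(b)|^2\leq\frac{V(v)}h\leq\frac{Kv}h.
\end{equation}
Now $m_{2h}(b)-m_h(b)=\frac12(m_h(b+h)-m_h(b))$. Summing over $h=1,2,4,\dots,H/2$ and using \eqref{avg} with $v=h$, we get
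\[
\Big(\sum_b|m_H(b)-M_\rho(b)|^2\Big)^{1/2}\ll\sqrt K\log(2H).
\]
Apply this to the points $x+kH$ and to the points $x+kH+i$. Then use \eqref{avg} with $h=H$ and $v=i$.
\end{proof}

\end{document}
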